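\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Gelfand-Fuchs cohomology of families of formal vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cohomology of the Lie algebra of one-parameter families
of formal vector fields on the line, which gives the characteristic
classes of deformations of codimension one foliations. We show that
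it is not generated in bounded degree, and that it contains an
explicit infinite series of classes which cannot be written in terms
of a Bott connection. Each of them is detected by deformations, of
arbitrarily high finite order, of a foliation on a closed manifold.
\end{abstract}

\section{Introduction}

A foliation of codimension $n$ has characteristic classes indexed by
the cohomology of the Lie algebra $W_n$ of formal vector fields.
Gelfand and Fuchs identified this cohomology with that of a truncated
Weil algebra, see \cite{fuchs}. Hence it is finite dimensional, and
every class is a polynomial in a Bott connection and its curvature.
In codimension one only the Godbillon-Vey class remains. Shapiro and
Tang \cite{st} found the same picture for vector fields invariant
under a finite group, and so for foliations on orbifolds.

Foliations come in families, and a one-parameter family has classes
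indexed by the cohomology of the current algebra $W_n[[t]]$. First
derivatives of secondary classes were studied by Heitsch
\cite{heitsch} and by Gelfand, Feigin and Fuchs \cite{gff1}. Dotsenko
\cite{dotsenko} and Khoroshkin \cite{khoroshkin} computed the
cohomology with coefficients in symmetric powers of the coadjoint
module, and the answer again comes from the Weil algebra. In
codimension one, Fuchs, Lodder and Kotschick
\cite{fuchs,lodder,kotschick} found a class of degree $4$, namely
$\eta\wedge\dot\eta\wedge d\eta$, where $\eta$ is the Bott
connection. The closest work to ours is that of Asuke \cite{asuke}.
He studies polynomials in $\eta$, $d\eta$ and their derivatives of
all orders, and proposes a candidate for a class that is not a
combination of the Godbillon-Vey and Fuchs-Lodder-Kotschick classes.
These results leave open whether finitely many classes and their
derivatives generate all the others, and whether the Bott connection
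accounts for everything, as it does for a single foliation.

We answer both questions in the negative, already in codimension one.
Let $\omega$ be the $1$-form defining the family, and let
$L_1\subset W_1$ be the algebra of vector fields vanishing to second
order. Goncharova \cite{goncharova} found cohomology classes of $L_1$
indexed by the pentagonal numbers. If $\xi_p$ is her cocycle of degree
$p$ attached to $w=(3p^2+p)/2$, then
\[
\omega\wedge\dot\omega\wedge\cdots\wedge\omega^{(w-1)}\wedge\xi_p
\]
is a closed form of degree $3p(p+1)/2$. For $p=1$ it represents a
multiple of the derivative of the Godbillon-Vey class. We prove that
all these classes are nonzero, that for $p\geq3$ they do not come from
the Bott connection, and that no collection of classes of bounded
degree generates them (Theorem \ref{thm:main}). We then detect each
of them on deformations of a fibration of a nilmanifold over the
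circle (Theorem \ref{thm:real}). On the way we compute the cohomology
relative to the linear vector fields in terms of $L_1[[t]]$ (Theorem
\ref{thm:rel}). An earlier instance of classes outside the Weil
algebra is the theorem of Gelfand, Kalinin and Fuchs \cite{gkf} on
Hamiltonian vector fields.

The main difficulty is to prove that the forms above are not exact.
We write chains of a current algebra as polynomials in several
variables, in the manner of Feigin and Stoyanovsky \cite{fs}. The
linear vector fields then act by differences of power sums. This
forces a part of the differential to vanish, and lets us build a
cycle on which the new class is nonzero.

Our results stop short in two ways. They concern transverse dimension
one only. Also, the deformations we construct are integrable to any
prescribed finite order, and we do not know whether the classes with
$p\geq2$ are nonzero on a family integrable for all $t$. In
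particular, we do not settle the classical question of whether every
class of $H^\bullet(W_n)$ is nonzero on some foliation.

Section 2 contains the Lie algebra computations. In Section 3 we
apply them to deformations of foliations on manifolds and orbifolds.

\section{Cohomology of families of formal vector fields}

Let $e_i=x^{i+1}\partial/\partial x$ for $i\geq-1$, so that
$[e_i,e_j]=(j-i)e_{i+j}$. Put $\g=W_1[[t]]$ and $e_{i,k}=t^ke_i$. In
this section we study the continuous cohomology $H^\bullet(\g)$ with
real coefficients. Sections 2.1 and 2.2 analyze the chain complex,
Sections 2.3 and 2.4 construct the cocycles and their dual cycles, and
Section 2.5 compares them with the Weil algebra.

\subsection{Gradings}
The continuous cochains form the exterior algebra on the elements
$\omega_{i,k}$ dual to $e_{i,k}$. In terms of
$\omega_i(t)=\sum_k\omega_{i,k}t^k$, the differential is
\begin{equation}\label{eq:mc}
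d\omega_n(t)=-\sum_{i<j,\ i+j=n}(j-i)\,\omega_i(t)\wedge\omega_j(t).
\end{equation}
We abbreviate $\theta_k=\omega_{-1,k}$, $h_k=\omega_{0,k}$ and
$c_k=dh_k$. The derivation $T$ defined by
$T\omega_{i,k}=(k+1)\omega_{i,k+1}$ commutes with $d$. It represents
differentiation in the parameter.

A chain is a finite linear combination of exterior monomials in the
$e_{i,k}$. We let $L_m[t]$ denote the span of the $e_{i,k}$ with
$i\geq m$. The \emph{charge} of a monomial is the sum of its indices
$i$, and its \emph{weight} is the sum of its indices $k$. The boundary
$\partial$ preserves both. The Euler field $e_{0,0}$ acts by the
charge, so only charge zero contributes to the homology of $\g$. In
charge zero, the chains of a given degree and weight form a finite
dimensional space.

A monomial has \emph{type} $(q,r,p)$ if it has $q$ factors with
$i=-1$, $r$ factors with $i=0$, and $p$ factors with $i\geq1$. In
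charge zero the last $p$ factors have total charge $q$. We have
$\partial=\partial_0+\partial_1+\partial_2+\partial_3$, where the four
terms come from the following brackets.
\[
\begin{array}{c|l|c}
&\text{brackets}&\text{change of type}\\ \hline
\partial_0&[e_0,e_i]&(0,-1,0)\\
\partial_1&[e_{-1},e_i],\ i\geq2&(-1,0,0)\\
\partial_2&[e_i,e_j],\ i,j\geq1&(0,0,-1)\\
\partial_3&[e_{-1},e_1]&(-1,1,-1)
\end{array}
\]
Comparing types in $\partial^2=0$, we see that $\partial_0$ and
$\partial_1$ form a double complex for each $p$.

\subsection{Linear vector fields and symmetric functions}
Let $\ft=\R[[t]]e_0$, and let $\ft_+$ be the span of the $e_{0,k}$
with $k\geq1$. We identify exterior powers with spaces of
antisymmetric tensors. Then $P_q=\bigwedge^q(\R[t]e_{-1})$ is the
space of alternating polynomials in $s_1,\dots,s_q$. It is free of
rank one over the symmetric polynomials, and is generated by the
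Vandermonde determinant $\Delta_q$, of weight $\binom q2$. The part of
charge $q$ in $L_1[t]^{\otimes p}$ is
\[
N^p_q=\bigoplus_{n_1+\dots+n_p=q,\ n_j\geq1}
\R[t_1,\dots,t_p]\;e_{n_1}\otimes\dots\otimes e_{n_p}.
\]
On the corresponding summand of $P_q\otimes N^p_q$, the element
$e_{0,k}$ acts as multiplication by
\begin{equation}\label{eq:power}
\sum_j n_jt_j^k-\sum_a s_a^k .
\end{equation}
The first sum is the $k$-th power sum of the multiset in which $t_j$
is repeated $n_j$ times. This multiset has exactly $q$ elements, and we
call it the \emph{divisor} of the summand.

\begin{lem}\label{lem:koszul}
Let $M\subset N^p_q$ be a $\ft_+$-submodule graded by weight. There is
a weight-preserving isomorphism, natural in $M$,
\[
H_r(\ft_+;P_q\otimes M)\cong
\textstyle\bigwedge^r\langle e_{0,k}:k>q\rangle\otimes\Delta_q\otimes M,
\]
which commutes with contraction by $h_k$ for $k>q$. For $r=0$ it is
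given by evaluating symmetric polynomials in the $s_a$ on the divisor.
\end{lem}

\begin{proof}
The symmetric polynomials in the $s_a$ are freely generated by the
first $q$ power sums. By \eqref{eq:power}, $P_q\otimes M$ is therefore
free over the polynomial algebra on $e_{0,1},\dots,e_{0,q}$. Its
quotient by these elements is $\Delta_q\otimes M$, and the quotient map
is evaluation on the divisor. So the Koszul complex of $\ft_+$ maps
quasi-isomorphically to the Koszul complex of the $e_{0,k}$, $k>q$,
acting on $\Delta_q\otimes M$.

For any multiset with $q$ elements, the $k$-th power sum is a fixed
polynomial in the first $q$ power sums. Hence the remaining $e_{0,k}$
act by zero on the quotient, and the second Koszul complex has zero
differential.
\end{proof}

\begin{lem}\label{lem:divisor}
On chains of charge zero and type $(q,0,p)$, the operator $\partial_1$
induces the zero map on $\ft_+$-coinvariants.
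\end{lem}

\begin{proof}
Take $f\in P_q$ and an antisymmetric tensor $v\in N^p_q$. Up to a
constant,
\[
\partial_1(f\otimes v)=\sum_{i=1}^p f(s_1,\dots,s_{q-1},t_i)\otimes
\delta_iv .
\]
Here $\delta_i$ acts on the $i$-th factor by $e_n\mapsto(n+1)e_{n-1}$
for $n\geq2$, and by $e_1\mapsto0$. As $f$ is alternating, the $i$-th
term is divisible by $\prod_{a<q}(t_i-s_a)$. The $i$-th factor of
$\delta_iv$ still has positive charge, so $t_i$ belongs to the divisor
of every summand of $\delta_iv$. Thus this product evaluates to zero on
the divisor, and the term vanishes in the coinvariants of
$P_{q-1}\otimes N^p_{q-1}$. By Lemma \ref{lem:koszul}, the coinvariants
for a submodule of $N^p_{q-1}$ inject into these.
\end{proof}

These two lemmas already determine the relative cohomology. A
subscript $q$ will denote the part of charge $q$.

\begin{thm}\label{thm:rel}
For every $D$ there is an isomorphism
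\[
H^D(\g,\ft)\cong\bigoplus_{q\geq0}H^{D-q}(L_1[[t]])_q .
\]
On the $q$-th summand, the weight on the left exceeds the weight on the
right by $\binom q2$.
\end{thm}

\begin{proof}
The relative chain complex consists of the $\ft_+$-coinvariants of the
chains of charge zero with $r=0$, and its boundary is induced by
$\partial_1+\partial_2$. By Lemma \ref{lem:koszul} it equals
$\bigoplus_q\Delta_q\otimes(\bigwedge^\bullet L_1[t])_q$. By Lemma
\ref{lem:divisor} only $\partial_2$ survives, and up to sign this is
the boundary of $L_1[t]$. Now dualize in each degree and weight.
\end{proof}

\begin{rmk}
Without the parameter, the relative cohomology is spanned by $1$ and
$c_0$. With it, the relative cohomology contains all of
$H^\bullet(L_1)$, because $L_1$ is a retract of $L_1[[t]]$. The rest of
this section shows that infinitely many of these classes survive in
$H^\bullet(\g)$.
\end{rmk}

We shall look for cycles in the subalgebra
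\[
\p=\langle e_{-1,0}\rangle\oplus\langle e_{i,k}:i\geq-1,\ k\geq1\rangle .
\]
From now on all chains are chains of $\p$ of charge zero. Those of type
$(q,r,p)$ form the space
$\bigwedge^r\ft_+\otimes P_q\otimes(\bigwedge^p tL_1[t])_q$, on which
$\partial_0$ is the Koszul differential.

\begin{cor}\label{cor:weight}
The $\partial_0$-homology of type $(q,r,p)$ vanishes in weights less
than $\binom{q+r}2+r+p$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:koszul}, every weight that occurs is at least
\[
\textstyle\binom q2+\big((q+1)+\dots+(q+r)\big)+p=\binom{q+r}2+r+p.
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:zigzag}
Let $l\geq1$, and let $Y_0,\dots,Y_{l-1}$ be chains with $Y_i$ of type
$(q-i,i,p)$. Suppose that $\partial_0Y_i+\partial_1Y_{i-1}=0$ for
$0<i<l$. Then there is a chain $Y_l$ of type $(q-l,l,p)$ with
$\partial_0Y_l+\partial_1Y_{l-1}=0$.
\end{prop}

\begin{proof}
Fix $p$, and consider the spectral sequence of the double complex
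$(\partial_0,\partial_1)$ whose term $E^1$ is the
$\partial_0$-homology. Its differential $d^l$ sends type $(q,r,p)$ to
type $(q-l,r+l-1,p)$. We claim that every $d^l$ vanishes.

Let $\iota_k$ be contraction with $h_k$. No bracket entering
$\partial_0$ or $\partial_1$ has a component in $\ft$. So $\iota_k$
anticommutes with both operators, and acts on the spectral sequence.
By Lemma \ref{lem:koszul}, an element of $E^1$ with $r\geq1$ that is
killed by all the $\iota_k$ is zero.

We use induction on $l$, so that $E^l=E^1$, and for fixed $l$ we use
induction on $r$. Let $y\in E^l$ have type $(q,r,p)$. If $l=1$ and
$r=0$, then $d^ly=0$ by Lemma \ref{lem:divisor}. In all other cases
$r+l-1\geq1$. Moreover $\iota_kd^ly=\pm d^l\iota_ky=0$ for all $k$,
either by the induction on $r$ or because $\iota_ky=0$. Hence $d^ly=0$,
and the claim follows.

The $\partial_0$-cycle $\partial_1Y_{l-1}$ represents $\pm d^l[Y_0]=0$
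in $E^l=E^1$. It is therefore a $\partial_0$-boundary.
\end{proof}

\subsection{Goncharova's cocycles}
Fix $p\geq1$ and put $w=(3p^2+p)/2$. The polynomial
\[
f=(x_1\cdots x_p)^2\prod_{a<b}(x_b-x_a)^3
\]
is alternating and has degree $w$. Expand it as
$f=\sum_Ia_I\det(x_a^{i_b})$, where $I=(i_1<\dots<i_p)$. All indices
that occur are at least $2$. Define
\[
\xi_p=\sum_Ia_I\,\omega_{i_1,0}\wedge\dots\wedge\omega_{i_p,0},\qquad
z_p=\sum_Ia_I\,e_{i_1,1}\wedge\dots\wedge e_{i_p,1}.
\]
For example, $\xi_1=\omega_{2,0}$ and
$\xi_2=\omega_{2,0}\wedge\omega_{5,0}-3\,\omega_{3,0}\wedge\omega_{4,0}$.
These expressions come from the work of Goncharova \cite{goncharova}
and of Gelfand, Feigin and Fuchs \cite{gff2} on $L_1$. We prove the
facts that we need about them.

\begin{lem}\label{lem:gon}
The chain $z_p$ is a cycle of $L_2[t]$, and $\xi_p$ restricts to a
cocycle of $L_1$.
\end{lem}

\begin{proof}
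Up to a constant, the boundary of an antisymmetric tensor is obtained
by bracketing its first two factors and then antisymmetrizing. For
$z_p$ the first step gives the restriction of
$(x_2\partial_{x_2}-x_1\partial_{x_1})f$ to $x_1=x_2$. This is zero,
since $(x_2-x_1)^3$ divides $f$.

For the second statement, identify cochains of $L_1$ with alternating
polynomials in the same way. For $g(x)=x^n$ one has
\[
\sum_{i+j=n,\ i,j\geq1}(j-i)x^iy^j=
xy\Big(\frac{2(g(x)-g(y))}{(x-y)^2}-\frac{g'(x)+g'(y)}{x-y}\Big).
\]
Let $f_b=f(x_0,\dots,\widehat{x_b},\dots,x_p)$. By \eqref{eq:mc}, the
differential of $\xi_p$ in $L_1$ corresponds to a multiple of
\begin{equation}\label{eq:dxi}
\sum_{b=0}^p(-1)^bx_bf_bB_b,\qquad
B_b=\sum_{a\neq b}x_a\Big(\frac2{(x_a-x_b)^2}
-\frac{\partial_{x_a}\log f_b}{x_a-x_b}\Big).
\end{equation}
For fixed $b$ put $S_m=\sum_{a\ne b}(x_b-x_a)^{-m}$. Using
$\partial_{x_a}\log f_b=2/x_a+3\sum_{c\neq a,b}(x_a-x_c)^{-1}$ and
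pairing the terms $(a,c)$ and $(c,a)$, we get
\[
B_b=(2x_bS_2-2S_1)+2S_1+\tfrac32x_b(S_1^2-S_2)
=\tfrac12x_b(3S_1^2+S_2).
\]
Let $Q(x)=\prod_{a=0}^p(x-x_a)$. Then $(-1)^bx_b^2f_b$ equals
$Q'(x_b)^{-3}$ times a polynomial that does not depend on $b$. On the
other hand,
\[
\operatorname{Res}_{x=x_b}Q(x)^{-3}\,dx=\tfrac32\,Q'(x_b)^{-3}(3S_1^2+S_2).
\]
So \eqref{eq:dxi} is a multiple of the sum of all residues of
$Q^{-3}dx$, which is zero.
\end{proof}

\begin{dfn}
We put
$\Psi_p=\theta_0\wedge\theta_1\wedge\dots\wedge\theta_{w-1}\wedge\xi_p$.
This is a cochain of $\g$ of degree $w+p=3p(p+1)/2$ and of weight
$\binom w2$.
\end{dfn}

\begin{lem}
The cochain $\Psi_p$ is a cocycle.
\end{lem}

\begin{proof}
Let $\Theta=\theta_0\wedge\dots\wedge\theta_{w-1}$. By \eqref{eq:mc} we
have $d\theta_k=\sum_{a+b=k}h_a\wedge\theta_b$, so that
$d\Theta=w\,h_0\wedge\Theta$. By \eqref{eq:mc} and Lemma
\ref{lem:gon}, $d\xi_p\equiv-w\,h_0\wedge\xi_p$ modulo $\theta_0$. The
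two contributions cancel.
\end{proof}

\begin{rmk}
The Godbillon-Vey class is $h_0\wedge c_0$. The identities
\begin{align*}
d(\theta_1\wedge\omega_{1,0})&=-\tfrac12h_1\wedge c_0-3\Psi_1,\\
d(h_0\wedge h_1)&=h_1\wedge c_0-h_0\wedge c_1
\end{align*}
show that $[\Psi_1]=-\frac1{12}T[h_0\wedge c_0]$.
\end{rmk}

\subsection{A dual cycle}
We keep $p$ and $w$, and put $N_p=\binom w2+p$. Let $I$ be the ideal of
cochains generated by the $\omega_{i,k}$ with $i\geq1$.

\begin{prop}\label{prop:cycle}
There is a cycle $Z_p$ of $\p$, of degree $w+p$ and weight $N_p$, such
that $\langle T^p\Psi_p,Z_p\rangle\neq0$ and
$\langle I^{p+1},Z_p\rangle=0$.
\end{prop}

\begin{proof}
All chains below are taken of weight $N_p$. We start with
\[
Y_0=e_{-1,0}\wedge e_{-1,1}\wedge\dots\wedge e_{-1,w-1}\wedge z_p ,
\]
which has type $(w,0,p)$. We have $\partial_2Y_0=0$ by Lemma
\ref{lem:gon}, and $\partial_3Y_0=0$ because $z_p$ has no factor
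$e_{1,k}$.

Let $M$ be the $\ft_+$-module of cycles in
$(\bigwedge^ptL_1[t])_{w-1}$. The adjoint action of $e_{-1,k}$ commutes
with the boundary and maps $L_2[t]$ into $L_1[t]$. It therefore sends
$z_p$ into $M$, so $\partial_1Y_0\in P_{w-1}\otimes M$. By Lemmas
\ref{lem:koszul} and \ref{lem:divisor}, this element is zero in the
coinvariants of $P_{w-1}\otimes M$. Choose
$Y_1\in\ft_+\otimes P_{w-1}\otimes M$ with
$\partial_0Y_1+\partial_1Y_0=0$. Then $\partial_2Y_1=0$.

Proposition \ref{prop:zigzag} gives $Y_2,\dots,Y_w$, with $Y_i$ of type
$(w-i,i,p)$, such that $Y=\sum_iY_i$ is killed by
$\partial_0+\partial_1$. The component of $\partial Y$ of type
$(w-i,i,p-1)$ is $\partial_2Y_i+\partial_3Y_{i-1}$, and there are no
other components. For $i=0$ and $i=1$ it vanishes. Thus $\partial Y$
lies in the span $\K$ of the chains of weight $N_p$ and of types
$(q,r,p')$ such that
\[
p'\leq p-2,\qquad\text{or}\qquad p'=p-1\ \text{ and }\ q\leq w-2 .
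\]
Since $\partial$ increases neither $q$ nor $p'$, this is a subcomplex.

We claim that $H_{w+p-1}(\K)=0$. Filter $\K$ by $q+p'$. The associated
graded differential is $\partial_0$, so it is enough to show that the
$\partial_0$-homology vanishes for each type of $\K$ with
$q+r+p'=w+p-1$. Put $l=p-p'$, so that $q+r=w+l-1$. By Corollary
\ref{cor:weight}, it suffices to check that
\[
\binom{w+l-1}2-\binom w2+r>l .
\]
If $l=1$, then $q\leq w-2$ gives $r\geq2$. If $l\geq2$, then $p\geq2$
and $w\geq7$, and the left side is at least $w(l-1)>l$. This proves the
claim.

Hence $\partial Y=\partial Y'$ for some $Y'\in\K$, and $Z_p=Y-Y'$ is a
cycle. Each of its monomials has at most $p$ factors from $L_1[t]$, so
$I^{p+1}$ vanishes on it. The cochain $T^p\Psi_p$ pairs only with type
$(w,0,p)$, and the component of $Z_p$ of this type is $Y_0$. A term of
$T^p\Psi_p$ in which some $\theta_k$ has been differentiated vanishes
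on $Y_0$, because its $\theta$-factors have weight greater than
$\binom w2$. Therefore
\[
\langle T^p\Psi_p,Z_p\rangle=p!\sum_Ia_I^2>0.\qedhere
\]
\end{proof}

\subsection{Weil algebras and products}
Let $F^l\subset H^\bullet(\g)$ be the space of classes that have a
representative in $I^l$. Then $F^lF^{l'}\subset F^{l+l'}$ and
$TF^l\subset F^l$. We now show that long products, and classes made
from the Bott connection, lie deep in this filtration.

\begin{lem}\label{lem:positive}
Every class of positive degree lies in $F^1$.
\end{lem}

\begin{proof}
Let $\fb=\langle e_{-1},e_0\rangle\subset\fsl_2=\langle
e_{-1},e_0,e_1\rangle$. The ideal $I$ is the kernel of the restriction
of cochains to $\fb[[t]]$. This restriction is surjective, so it is
enough to show that it is zero on cohomology in positive degrees.

By Garland and Lepowsky \cite{gl}, $H^j(t\fsl_2[[t]])$ is the
irreducible $\fsl_2$-module of dimension $2j+1$. The Hochschild-Serre
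spectral sequence then shows that evaluation at $t=0$ induces an
isomorphism $H^\bullet(\fsl_2)\cong H^\bullet(\fsl_2[[t]])$; compare
\cite{fgt}. The only class of positive degree has degree $3$, and it
vanishes on $\fb[[t]]$ since $\dim\fb=2$.
\end{proof}

Let $\A$ be the subalgebra of cochains generated by all the $h_k$ and
$c_k$. It is closed under $d$. We call the image of $H^\bullet(\A)$ in
$H^\bullet(\g)$ the algebra of \emph{Chern-Weil classes}. It contains
the Godbillon-Vey class, the Fuchs-Lodder-Kotschick class
$h_0\wedge h_1\wedge c_0$, their derivatives, and the codimension one
classes of \cite{asuke}.

\begin{lem}\label{lem:weil}
A Chern-Weil class of degree $D$ lies in $F^{\lceil D/5\rceil}$.
\end{lem}

\begin{proof}
We have $c(t)=\sum c_kt^k=-2\,\omega_{-1}(t)\wedge\omega_1(t)$. Let $R$
be the algebra generated by the $c_k$, and let $R_m\subset I^m$ be its
part of polynomial degree $m$. Then
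$\A=\bigwedge(h_0,h_1,\dots)\otimes R$ is a Koszul complex, and $d$
raises $m$ by one. We must show that its cohomology vanishes when
$D>5m$.

We first recall the structure of $R$, compare \cite{fs,bms}. Evaluate
$c(u_1)\cdots c(u_m)$ on a chain in
$\bigwedge^m(\R[t]e_{-1})\otimes\bigwedge^m(\R[t]e_1)$, given by two
alternating polynomials. Up to a constant, the result is their product
in the variables $u_a$. So $R_m$ is dual to the space of symmetric
polynomials divisible by $\Delta_m^2$. In each weight, its dimension is
therefore the number of monomials $c_{k_1}\cdots c_{k_m}$ with
$k_{a+1}-k_a\geq2$.

Give $h_k$ and $c_k$ the auxiliary degree $k^2$, and take the
decreasing filtration by this degree. It is finite in each degree and
weight. The lowest terms of the coefficients of the relation $c(t)^2=0$
are multiples of $c_k^2$ and $c_kc_{k+1}$. By the dimension count, the
associated graded algebra of $R$ is
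\[
R'=\R[c_0,c_1,\dots]/(c_k^2,\ c_kc_{k+1}:k\geq0).
\]
It suffices to prove the vanishing for the Koszul complex of $R'$.

This complex splits according to the numbers $b_k\in\{0,1,2\}$ of
factors with index $k$. Fix them. Let $U=\{k:b_k=2\}$, and let $V$ be
the set of $k$ with $b_k=1$ that are not adjacent to an element of $U$.
In a nonzero monomial, the indices of the factors $c_k$ are the
elements of $U$ together with a subset of $V$ containing no two
consecutive integers. The differential adds one element to this
subset. So a nonzero summand is the tensor product, over the maximal
intervals of $V$, of the augmented cochain complexes of the
independence complexes of these intervals.

The independence complex of a path with $\ell$ vertices is contractible
if $\ell\equiv1\pmod3$, and otherwise is homotopy equivalent to a
sphere of dimension $\lceil\ell/3\rceil-1$; see \cite{kozlov}. Thus
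cohomology occurs only when $m\geq|U|+|V|/3$. In that case
\[
D=m+\sum_kb_k\leq m+4|U|+|V|\leq5m.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For each $p\geq1$, the class $[\Psi_p]\in H^{3p(p+1)/2}(W_1[[t]])$ and
its derivative $T^p[\Psi_p]$ do not lie in $F^{p+1}$. Consequently:
\begin{enumerate}
\item $[\Psi_p]$ is nonzero, and is not a sum of products of $p+1$
classes of positive degree;
\item for $p\geq3$, $[\Psi_p]$ is not a Chern-Weil class;
\item for no $B$ is the algebra $H^\bullet(W_1[[t]])$ generated by the
Chern-Weil classes together with the classes of degree at most $B$. In
particular, it is not generated by finitely many classes and their
derivatives.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:cycle}, $T^p[\Psi_p]\notin F^{p+1}$. As $T$
preserves the filtration, $[\Psi_p]\notin F^{p+1}$ too. Statement (1)
now follows from Lemma \ref{lem:positive}. Statement (2) follows from
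Lemma \ref{lem:weil}, since $3p(p+1)/2>5p$ for $p\geq3$.

For (3), we may assume $B\geq5$. By the same two lemmas, an element of
degree $D$ in the subalgebra in question lies in $F^{\lceil D/B\rceil}$.
So this subalgebra does not contain $[\Psi_p]$ once $3(p+1)>2B$. The
last assertion holds because $T$ preserves degrees.
\end{proof}

\section{Characteristic classes for families of foliations}

We now turn the classes of Section 2 into invariants of deformations,
and show that they are nontrivial on closed manifolds.

\subsection{Deformations on manifolds}
Let a codimension one foliation of a manifold $X$ be defined by a
nowhere vanishing $1$-form. A \emph{deformation of order $m$} is an
element $\omega\in\Omega^1(X)[t]/(t^{m+1})$ which reduces to this form
at $t=0$ and satisfies $\omega\wedge d\omega=0$. A smooth family of
foliations gives deformations of all orders by Taylor expansion.

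Put $\omega_{-1}=\omega$. The Godbillon-Vey algorithm produces forms
$\omega_0,\omega_1,\dots$ which satisfy \eqref{eq:mc} modulo $t^{m+1}$;
see \cite[Chapter 3]{fuchs}. Indeed, once $\omega_{-1},\dots,\omega_n$
are chosen, the terms of the $n$-th equation that do not involve
$\omega_{n+1}$ add up to a $2$-form whose product with $\omega$ is
zero. This form is then divisible by $\omega$, which gives
$\omega_{n+1}$. The form $\omega_0$ is a Bott connection.

The choices at each step form an affine space. Hence any two systems
$(\omega_i)$ extend to a system on $X\times[0,1]$, and the same is true
after multiplying $\omega$ by a function that is positive at $t=0$.
Substituting the coefficients $\omega_{i,k}$ into cocycles therefore
gives a well-defined map
\[
\chi_\omega:H^\bullet(W_1[[t]])_{\text{weight}\,\leq m}
\longrightarrow H^\bullet(X;\R).
\]
For a smooth family, $T$ corresponds to $d/dt$. Up to a constant,
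$\chi_\omega[\Psi_p]$ is the class of the form written in the
introduction.

\begin{thm}\label{thm:real}
Let $p\geq1$ and $m\geq N_p$. There exist a closed nilmanifold $X$, a
fibration $X\to S^1$, a deformation $\omega$ of order $m$ of the
foliation by fibers, and a class $\sigma\in H_{3p(p+1)/2}(X;\R)$, such
that
\[
\langle\chi_\omega(T^p[\Psi_p]),\sigma\rangle\neq0 .
\]
Every product of $p+1$ characteristic classes of $\omega$ of positive
degree vanishes on $\sigma$. If $p\geq3$, so does every Chern-Weil
class of $\omega$.
\end{thm}

\begin{proof}
Choose $B\geq1$ larger than every index $i$ that occurs in the cycle
$Z_p$ of Proposition \ref{prop:cycle}. Let $\n\subset\p/t^{m+1}\p$ be
the quotient of the subalgebra spanned by $e_{-1,0}$ and the $e_{i,k}$
with $k\geq1$ and $-1\leq i\leq Bk$ by the span of those with $k>m$,
regarded inside $W_1[t]/(t^{m+1})$. It is finite dimensional and has
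integer structure constants. It is nilpotent, because giving $e_{i,k}$
the degree $(B+1)k-i$ defines a grading by positive integers. Since
$Z_p$ has weight $N_p\leq m$, it is a cycle of $\n$.

By Malcev's theorem \cite{malcev}, the simply connected group $G$ with
Lie algebra $\n$ has a cocompact lattice $\Lambda$ compatible with this
rational structure. Let $X=\Lambda\backslash G$. The left-invariant
Maurer-Cartan form descends to $X$. Write it as
$\sum_i\omega_i(t)e_i$. Its components satisfy \eqref{eq:mc} modulo
$t^{m+1}$. The form $\omega_{-1,0}$ is nowhere zero, and it is closed
because $\n$ has no component along $e_{0,0}$. It is rational, so its
periods form a discrete group, and it defines a fibration $X\to S^1$.
Hence $\omega=\omega_{-1}(t)$ is a deformation of order $m$ of the
foliation by fibers. The map $\chi_\omega$ is the restriction of
cochains to $\n$, followed by the inclusion of invariant forms.

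By Nomizu's theorem \cite{nomizu}, this inclusion induces an
isomorphism $H^\bullet(\n)\cong H^\bullet(X;\R)$. So $Z_p$ defines a
class $\sigma$ whose pairing with the class of an invariant form is
the value of that form on $Z_p$. The assertions now follow from
Proposition \ref{prop:cycle} and Lemmas \ref{lem:positive} and
\ref{lem:weil}.
\end{proof}

\subsection{Deformations on orbifolds}
Let a finite group $\Gamma$ act linearly on a real vector space $V$,
and let $W^\Gamma$ be the Lie algebra of invariant formal vector fields
on $V$. In \cite{st}, such algebras provide characteristic classes on
the inertia orbifold of a foliated orbifold, and their cohomology is
finite dimensional. For families this finiteness is lost.

\begin{cor}
If $\dim V^\Gamma=1$, then the algebra $H^\bullet(W^\Gamma[[t]])$ is
not generated by classes of bounded degree.
\end{cor}

\begin{proof}
An invariant vector field is tangent to the line $V^\Gamma$, so
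restriction gives a homomorphism $W^\Gamma\to W_1$. It has a section,
which extends a vector field constantly along the invariant complement
of $V^\Gamma$. Thus $H^\bullet(W_1[[t]])$ is a quotient of the algebra
$H^\bullet(W^\Gamma[[t]])$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{rmk}
These classes occur on twisted sectors in every codimension $n\geq2$.
Take $X$ and $\omega$ from Theorem \ref{thm:real}. Foliate
$X\times(S^1)^{n-1}$ by the products of leaves with points, and let
$\mathbb Z/2$ act by inversion on the torus. The deformation $\omega$
gives an invariant deformation of this foliation. The twisted sector of
the quotient consists of $2^{n-1}$ copies of $X$, each carrying
$\omega$. The class $T^p[\Psi_p]$ is nonzero on each of them.
\end{rmk}

\end{document}
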